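\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bC}{\mathbf C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title{A short proof of Panin's exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a morphism $\mu$ from a reductive group scheme $\bG$ to a torus $\bT$ over a regular semi-local domain $R$ containing a field, Panin constructed a short exact sequence which expresses injectivity and purity for $\bT(R)/\mu(\bG(R))$. We give a short proof of its exactness, for an arbitrary $\mu$. Poles are removed one prime divisor at a time. A pole is described by a cocharacter, the cocharacter lifts to a finite cover on which a copy of the divisor is principal, and a norm from that cover cancels the pole. The Grothendieck--Serre conjecture is used for the injectivity only.
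\end{abstract}

\section{Main results}\label{Main}

Reductive group schemes are understood in the sense of \cite[Exp.~XIX, 2.7]{SGA3}; in particular, their fibres are connected. A \emph{cocharacter} of a group scheme $\bG$ over a ring $S$ is an $S$-group morphism $\mathbb G_{m,S}\to\bG_S$. If $A$ is a normal Noetherian domain with fraction field $F$ and $\fp\subset A$ is a height one prime, then $\hat A_\fp\subset\hat F_\fp$ are the completions of $A_\fp\subset F$, and $k(\fp)$ is the residue field. Our purpose is to prove the following result.

\begin{thm}\label{Sequence}
Consider a regular semi-local domain $R$ which contains a field, its fraction field $K$, and a group scheme morphism $\mu:\bG\to\bT$ from a reductive $R$-group scheme to an $R$-torus. Then $\bT(R)/\mu(\bG(R))$ injects into $\bT(K)/\mu(\bG(K))$. Moreover, one has an exact sequence
\begin{equation}\label{Seq}
1\to\frac{\bT(R)}{\mu(\bG(R))}\to\frac{\bT(K)}{\mu(\bG(K))}
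\xrightarrow{\ \sum r_\fp\ }\bigoplus_\fp\frac{\bT(K)}{\bT(R_\fp)\cdot\mu(\bG(K))}\to1,
\end{equation}
in which the sum is taken over the height one primes of $R$ and the $r_\fp$ are the quotient maps.
\end{thm}

For smooth $\mu$ this is Panin's theorem \cite[Theorem~1.1]{Pa1}; smoothness will play no role below. The first assertion is a quick consequence of the Grothendieck--Serre conjecture, proved for these rings in \cite{FP} and \cite{Pa3}. Our deduction is a shortened form of the one in \cite{Pa1}. The main work in \cite{Pa1} is the exactness at the middle term, called \emph{purity}, and at the right-hand term. We derive both from one statement.

\begin{thm}\label{OnePole}
Keep the notation of Theorem \ref{Sequence}. For each height one prime $\fp\subset R$ and each $\gamma\in\bG(\hat K_\fp)$ there is an element $b\in\mu(\bG(K))$ such that
\[
b\in\mu(\gamma)\cdot\bT(\hat R_\fp)\quad\text{and}\quad b\in\bT(R_\fq)\ \text{ for all height one primes }\fq\ne\fp .
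\]
\end{thm}

Purity was proved for various particular morphisms $\mu$ in \cite{CTO}, \cite{PS} and \cite{Z}. In \cite{Pa2} it is proved for smooth $\mu$ with reductive kernel over semi-local rings of closed points on smooth varieties, and \cite{Pa1} extends that argument. It rests on a geometric presentation theorem \cite[Theorem~4.1]{Pa2}, which requires nice triples, Bertini theorems (including those over finite fields) and finite \'etale covers equating two pull-backs of $\mu$. It also uses specialization maps for unramified classes, and a descent of such classes along Popescu's approximation. The surjectivity of $\sum r_\fp$ is obtained in \cite{Pa1} by a separate computation in Galois cohomology.

None of these steps occurs here. The reason is that we transport a cocharacter given at the generic point of one divisor, and not an unramified class. Our cover therefore has to be \'etale at a single point only. It is cut out as a quasi-finite scheme by explicit equations, and Zariski's main theorem makes it finite. Apart from generalities on schemes and group schemes, the proof of Theorem \ref{OnePole} uses three classical results: Popescu's theorem, the Cartan decomposition, and the theorem of Raghunathan and Ramanathan.

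Several of the ideas are borrowed. Making a divisor principal on a finite cover is Quillen's device from the proof of Gersten's conjecture \cite[\S7]{Q}. Comparing two pull-backs of a group scheme through their scheme of isomorphisms is taken from \cite{PSV} and \cite{Pa2}. Lemma \ref{Divisor} is a version of the computation in \cite[Lemma~6.7]{Pa2}. Lemma \ref{NormPrinciple} is a case of the norm principle of Gille \cite{Gi1} and Merkurjev \cite[Theorem~3.9]{Me}; we include a proof valid over any field. Measuring the poles of elements in the image of $\mu$ by cocharacters also goes back to \cite{Me}.

The injectivity is proved in Section \ref{Inj}. Sections \ref{Recollections}--\ref{Lifting} prepare the proof of Theorem \ref{OnePole}, which is given in Section \ref{Purity}. Section \ref{End} completes the proof of Theorem \ref{Sequence}.

\section{Proof of the first assertion of Theorem \ref{Sequence}}\label{Inj}

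The following theorem is used in this section and nowhere else. Its proof in \cite[Theorem~2]{F} avoids the purity theorems of \cite{Pa2}, so there is no circularity.

\begin{thm}[\cite{FP}, \cite{Pa3}]\label{GS}
For $R$ and $K$ as in Theorem \ref{Sequence}, a principal bundle under a reductive $R$-group scheme has an $R$-point as soon as it has a $K$-point.
\end{thm}

\begin{proof}[Proof of the first assertion of Theorem \ref{Sequence}]
The morphism $\mu$ factors through the torus $\bC=\bG/\bG^{\rm der}$ \cite[Exp.~XXII, 6.2]{SGA3}. Let $\bT'$ be the quotient of $\bC$ whose character lattice is the saturation of the image of $X^*(\bT)\to X^*(\bC)$. Then $\mu$ is the composite
\[
\bG\xrightarrow{\ \mu'\ }\bT'\xrightarrow{\ \nu\ }\bT .
\]
The morphism $\nu$ is finite, because $X^*(\bT)\to X^*(\bT')$ has finite cokernel. The morphism $\mu'$ is faithfully flat. Its kernel $\bH$ is an extension of the torus $\ker(\bC\to\bT')$ by $\bG^{\rm der}$, so $\bH$ is reductive.

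Suppose that $a\in\bT(R)$ equals $\mu(g)$ with $g\in\bG(K)$. Then $\mu'(g)$ is a $K$-point of the finite $R$-scheme $\nu^{-1}(a)$. As $R$ is normal, it extends to an $R$-point $a'$. The fibre of $\mu'$ over $a'$ is a principal $\bH$-bundle with the $K$-point $g$. By Theorem \ref{GS} it has an $R$-point $g'$, and $\mu(g')=\nu(a')=a$.
\end{proof}

\begin{rem}
The same argument gives \cite[Theorem~1.4]{Pa1}, that is, Theorem \ref{GS} for an extension of a finite \'etale group scheme by a reductive group scheme $\bH$. Indeed, if $E$ is a principal bundle under such an extension and $e\in E(K)$, then the image of $e$ in the finite $R$-scheme $E/\bH$ extends to an $R$-point. The fibre of $E$ over that point is a principal $\bH$-bundle containing $e$.
\end{rem}

\section{Some recollections}\label{Recollections}

Let $A$ be a normal Noetherian domain with fraction field $F$, and let $\bT$ be an $A$-torus. An element of $\bT(F)$ is called \emph{integral} at a height one prime $\fp$ if it lies in $\bT(A_\fp)$. We need three standard facts.

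\begin{itemize}
\item[(A)] Each element of $\bT(F)$ is integral at all but finitely many $\fp$. One has $\bT(A_\fp)=\bT(F)\cap\bT(\hat A_\fp)$ and $\bT(A)=\bigcap_\fp\bT(A_\fp)$. This holds for any affine $A$-scheme of finite type.

\item[(B)] Let $\cO$ be an $A$-algebra which is a discrete valuation ring. A cocharacter of $\bT$ over the fraction field of $\cO$ extends to $\cO$, and a cocharacter of $\bT$ over $\cO$ is determined by its reduction to the residue field. Indeed, $\bT$ splits over a finite \'etale cover \cite[Exp.~X, 5.16]{SGA3}, so its scheme of cocharacters is a disjoint union of finite \'etale $A$-schemes.

\item[(C)] Let $\bG_1,\bG_2$ be reductive group schemes of the same type over a normal Noetherian scheme $S$. Then the connected components of the scheme of isomorphisms $\Iso(\bG_1,\bG_2)$ are smooth and affine over $S$. Indeed, this scheme is a principal $\bG_1^{\rm ad}$-bundle over an \'etale locally constant $S$-scheme \cite[Exp.~XXIV, \S1]{SGA3}, and the connected components of the latter are finite over $S$ \cite[Exp.~X, 5.14]{SGA3}.
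\end{itemize}

The next theorem belongs to Bruhat--Tits theory. A short proof in the generality stated here is given in \cite[Theorem~1.3]{AHH}.

\begin{thm}[Cartan decomposition]\label{Cartan}
Let $\cO$ be a complete discrete valuation ring with uniformizer $\pi$, and let $\bG$ be a reductive $\cO$-group scheme. Every element of $\bG(\cO[\pi^{-1}])$ has the form $h_1\lambda(\pi)h_2$, where $h_1,h_2\in\bG(\cO)$ and $\lambda$ is a cocharacter of $\bG$ over $\cO$.
\end{thm}

\begin{thm}[\cite{RR}; see also \cite{Gi2}]\label{RRthm}
Let $\bG$ be a reductive group over a field $K$. A principal $\bG$-bundle over $K[x]$ which becomes trivial over $K^{\rm sep}[x]$ is pulled back from $K$.
\end{thm}

We use Theorem \ref{RRthm} through the following well-known consequence.

\begin{cor}\label{Approx}
Let $P\in K[x]$ be irreducible with $P(0)\neq0$, and let $\cO$ be the $P$-adic completion of $K[x]$. Then $\bG(\cO[P^{-1}])=\bG(K[x,P^{-1}])\cdot\bG(\cO)$.
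\end{cor}

\begin{proof}
Use $\gamma\in\bG(\cO[P^{-1}])$ to glue the trivial bundles over $K[x,P^{-1}]$ and over $\cO$ into a principal $\bG$-bundle $E$ over $K[x]$ \cite[Tag~05ES]{St}. Over $K^{\rm sep}$ the group $\bG$ is split. Being generically trivial, $E$ then reduces to a split Borel subgroup, by the properness of the flag variety. Hence $E$ is trivial over $K^{\rm sep}[x]$, and so it is pulled back from $K$. Its fibre at $x=0$ is trivial, thus $E$ is trivial. A section of $E$ is a pair $g\in\bG(K[x,P^{-1}])$, $h\in\bG(\cO)$ with $g=\gamma h$.
\end{proof}

\section{Norms}\label{Norms}

Keep $A$, $F$ and $\bT$ as in Section \ref{Recollections}. For a finite separable extension $L/F$ the norm $N_{L/F}:\bT(L)\to\bT(F)$ takes a point to the product of its conjugates. No other norm maps are needed.

\begin{defn}\label{Cover}
Let $\fp\subset A$ be a height one prime. A {\rm $\fp$-cover} of $A$ is a pair $(B,t)$, where $B\supset A$ is a domain finite over $A$ and $t\in B$, such that
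\begin{itemize}
\item[\rm(i)] the map $A\to B/tB$ is surjective with kernel $\fp$;
\item[\rm(ii)] $B$ is \'etale over $A$ at the prime ideal $tB$.
\end{itemize}
\end{defn}

The localization $B_{(t)}$ of $B$ at $tB$ is then a discrete valuation ring with uniformizer $t$, residue field $k(\fp)$ and completion $\hat A_\fp$. In particular, the fraction field $L$ of $B$ is separable over $F$ and comes with an embedding $L\subset\hat F_\fp$.

\begin{lem}\label{Divisor}
Let $(B,t)$ be a $\fp$-cover of $A$ with fraction field $L$, and let $\chi$ be a cocharacter of $\bT$ over $L$. Then $b=N_{L/F}(\chi(t))$ lies in $\chi(t)\cdot\bT(\hat A_\fp)$ and is integral at every height one prime other than $\fp$. Moreover, $L=F(t)$.
\end{lem}

\begin{proof}
Let $\fq\subset A$ be any height one prime. In $\bT(\hat F_\fq)$ one has
\[
b=\prod_w N_{L_w/\hat F_\fq}(\chi(t)),
\]
where $w$ runs over the extensions of the $\fq$-adic valuation to $L$, and $L_w$ is the completion. The valuation ring $\cO_w$ of $L_w$ contains $B$.

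If $w(t)=0$, then $\chi(t)\in\bT(\cO_w)$ by (B). All its conjugates are points with values in the integral closure of $\hat A_\fq$ in $\hat F_\fq^{\rm sep}$. So the factor at $w$ lies in $\bT(\hat A_\fq)$.

If $w(t)>0$, then the centre of $w$ on $B$ contains $tB$ and lies over $\fq$. By (i) this forces $\fq=\fp$, and the centre is $tB$. Thus $w$ is the valuation of $B_{(t)}$. For this $w$ one has $L_w=\hat F_\fp$, and the factor is $\chi(t)$. This proves the assertions about $b$.

Taking $\bT=\mathbb G_m$ and $\chi={\rm id}$, we see that $N_{L/F}(t)$ has valuation one at $\fp$. Since it equals $N_{F(t)/F}(t)^{[L:F(t)]}$, we get $L=F(t)$.
\end{proof}

\begin{lem}\label{NormPrinciple}
Let $\mu:\bG\to\bT$ be a morphism from a reductive group to a torus over a field $K$. Let $L=K(t)$, $t\neq0$, be a finite separable extension, and let $\lambda$ be a cocharacter of $\bG$ over $L$. Then $N_{L/K}(\mu\lambda(t))\in\mu(\bG(K))$.
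\end{lem}

\begin{proof}
We may assume that $t\ne1$. Put $u=1+(t-1)x\in L[x]$. Its root $1/(1-t)$ generates $L$ over $K$ and differs from $0$ and $1$. Let $P\in K[x]$ be the minimal polynomial of this root. Then $P(0)P(1)\ne0$, and $(L[x],u)$ is a $(P)$-cover of $K[x]$. Let $\cO$ be the $P$-adic completion of $K[x]$ and set
\[
b=N_{L(x)/K(x)}(\mu\lambda(u)).
\]
By Lemma \ref{Divisor} we have $b\in\bT(K[x,P^{-1}])$ and $b\in\mu\lambda(u)\cdot\bT(\cO)$. Writing $b$ as a product of conjugates, one finds $b(0)=1$ and $b(1)=N_{L/K}(\mu\lambda(t))$.

Corollary \ref{Approx} provides $g\in\bG(K[x,P^{-1}])$ with $g\in\lambda(u)\cdot\bG(\cO)$. The element $b\,\mu(g)^{-1}$ is integral at every height one prime of $K[x]$, so it lies in $\bT(K[x])=\bT(K)$. Its values at $0$ and at $1$ therefore agree, which means that $b(1)=\mu\bigl(g(1)g(0)^{-1}\bigr)$.
\end{proof}

\section{Lifting a cocharacter}\label{Lifting}

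All the geometry that we need is contained in the next statement.

\begin{thm}\label{Lift}
Let $R$ and $\bG$ be as in Theorem \ref{Sequence}, let $\fp\subset R$ be a height one prime, and let $\bar\lambda$ be a cocharacter of $\bG$ over $k(\fp)$. Then there is a $\fp$-cover $(B,t)$ of $R$ such that $\bar\lambda$ lifts to a cocharacter of $\bG$ over $B_{(t)}$.
\end{thm}

\begin{proof}
Put $U=\Spec R$. Since $R$ is factorial, $\fp=\pi R$ for some $\pi$. We proceed in three steps.

\medskip\noindent
{\it Step 1: lifting $\bar\lambda$ to a hypersurface in a smooth $U$-scheme.}
Let $k$ be the prime field of $R$. It is perfect, so by Popescu's theorem \cite[Tag~07GC]{St} the ring $R$ is a filtered colimit of smooth $k$-algebras $A_\alpha$. We may assume that $\pi$ comes from compatible elements $\pi_\alpha\in A_\alpha$. If $\fp_\alpha\subset A_\alpha$ is the preimage of $\fp$, then $k(\fp)=\varinjlim\,(A_\alpha)_{\fp_\alpha}/(\pi_\alpha)$. Both $\bG$ and $\bar\lambda$ descend to a finite stage. So there are
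\begin{itemize}
\item an integral smooth affine $k$-scheme $X$ and a morphism $\iota:U\to X$;
\item a function $\pi_0$ and a reductive group scheme $\bG_0$ on $X$, with $\iota^*\pi_0=\pi$ and $\iota^*\bG_0=\bG$;
\item a cocharacter $\lambda_0$ of $\bG_0$ over $\cO_{X,\xi}/(\pi_0)$ inducing $\bar\lambda$, where $\xi=\iota(\fp)$.
\end{itemize}
As $\pi$ is a uniformizer of $R_\fp$, one has $\pi_0\notin\fm_\xi^2$. Hence the divisor $\{\pi_0=0\}$ is regular at $\xi$, and so it is $k$-smooth there.

Consider the scheme $\Iso({\rm pr}_X^*\bG_0,{\rm pr}_U^*\bG)$ over the regular affine scheme $X\times_kU$. The identification $\iota^*\bG_0=\bG$ is a $U$-point $s$ of this scheme, lying over the graph of $\iota$. Let $W$ be the connected component containing $s(U)$. By (C) it is affine and smooth over $X\times_kU$. Thus $W\to U$ is smooth, and $s$ is a section of it. Let $f$ be the pull-back of $\pi_0$ to $W$, and put $Z=\{f=0\}$ and $z=s(\fp)$. Then:
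\begin{itemize}
\item[(a)] $s^*f=\pi$; in particular, $z\in Z$.
\item[(b)] $f$ is a non-zero-divisor on each fibre of $W\to U$, because these fibres are flat over $X$.
\item[(c)] $Z\to U$ is smooth at $z$, because $Z$ is smooth over $\{\pi_0=0\}\times_kU$ and $z$ lies over $\xi$.
\item[(d)] $\bar\lambda$ lifts to a cocharacter of $\bG$ over $\cO_{Z,z}$. To get the lift, pull $\lambda_0$ back to $\cO_{Z,z}$ and apply the tautological isomorphism $(\bG_0)_W\cong\bG_W$.
\end{itemize}

\medskip\noindent
{\it Step 2: cutting $Z$ down to a quasi-finite scheme.}
Let $J$ be the ideal of $s(U)$ in $W$. The $R$-module $J/J^2$ is projective, hence free. Choose $y_1,\dots,y_n\in J$ giving a basis. They generate $J$ near $s(U)$, and the completion of $W$ along $s(U)$ has coordinate ring $R[[y_1,\dots,y_n]]$. In this ring
\[
f=\pi+c_1y_1+\dots+c_ny_n+(\text{terms of higher degree}).
\]
By (b) this series is non-zero modulo every prime ideal of $R$. By (c) some $c_i$ then lies outside $\fp$; say $c_1\notin\fp$.

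There are integers $e_2,\dots,e_n\ge2$ such that the series
\[
\varphi(y_1)=f(y_1,y_1^{e_2},\dots,y_1^{e_n})
\]
is non-zero modulo every maximal ideal $\fm$ of $R$. Indeed, for $n\geq 2$ the elements $y_n-y_1^e$, $e\ge2$, are pairwise non-associated primes of the factorial ring $(R/\fm)[[y_1,\dots,y_n]]$, so only finitely many of them divide $f$. As there are finitely many $\fm$, the substitution $y_n=y_1^{e_n}$ with $e_n$ large keeps $f$ non-zero modulo all of them. Now repeat with $y_{n-1},\dots,y_2$.

Define a closed subscheme $V\subset Z$ by the equations
\[
f=0,\qquad y_2=y_1^{e_2},\quad\dots,\quad y_n=y_1^{e_n}.
\]
By (a) the scheme $D=V\cap s(U)$ maps isomorphically onto $\Spec R/\fp$, and $z$ is its generic point. The scheme $V$ has the following properties.
\begin{itemize}
\item[(e)] Near $D$, the ideal of $D$ in $V$ is generated by $y_1$. This holds because $y_2,\dots,y_n$ are powers of $y_1$ on $V$.
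\item[(f)] $V\to U$ is \'etale at $z$. Indeed, the relative differentials of the $n$ equations at $z$ are $\sum c_i\,dy_i,\ dy_2,\dots,dy_n$, and these are linearly independent over $k(\fp)$.
\item[(g)] $V\to U$ is quasi-finite at each closed point $s(\fm)$ of $D$. Indeed, the completed local ring of the fibre at that point is the Artinian ring $(R/\fm)[[y_1]]/(\varphi)$.
\end{itemize}

\medskip\noindent
{\it Step 3: passing to a finite cover.}
The quasi-finite locus of $V\to U$ is open, so it contains $D$ by (g). Replace $V$ by this locus. By (f) the ring $\cO_{V,z}$ is a discrete valuation ring containing $R$. Replace $V$ by its reduced irreducible component through $z$. This does not change $\cO_{V,z}$, the integral scheme $D$ is still a closed subscheme of $V$, and (e), (f) remain true.

By Zariski's main theorem \cite[Tag~05K0]{St}, $V$ is an open subscheme of a finite $U$-scheme $\Spec B$. Replacing the latter by the reduced closure of $V$, we may assume that $B$ is a domain. It contains $R$ and is semi-local. The inclusion $D\subset\Spec B$ corresponds to a map of $R$-algebras $B\to R/\fp$, which is necessarily surjective. Its kernel is locally principal along $D$ by (e), and it is the unit ideal away from $D$. Since $B$ is semi-local, this kernel is a principal ideal $tB$.

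Now $B/tB=R/\fp$ and $B_{(t)}=\cO_{V,z}$. So $(B,t)$ is a $\fp$-cover by (f). Finally, $\cO_{V,z}$ is a quotient of $\cO_{Z,z}$, and (d) gives the required lift of $\bar\lambda$.
\end{proof}

\section{Purity}\label{Purity}

\begin{proof}[Proof of Theorem \ref{OnePole}]
Let $\pi$ generate $\fp$. By Theorem \ref{Cartan} there is a cocharacter $\lambda$ of $\bG$ over $\hat R_\fp$ with $\mu(\gamma)\in\mu\lambda(\pi)\cdot\bT(\hat R_\fp)$. Apply Theorem \ref{Lift} to the reduction $\bar\lambda$ of $\lambda$. We get a $\fp$-cover $(B,t)$ with fraction field $L$ and a lift $\lambda'$ of $\bar\lambda$ to $B_{(t)}\subset\hat R_\fp$. Set
\[
b=N_{L/K}(\mu\lambda'(t)).
\]
By Lemma \ref{Divisor} we have $L=K(t)$, so $b\in\mu(\bG(K))$ by Lemma \ref{NormPrinciple}. Lemma \ref{Divisor} also shows that $b$ is integral at all $\fq\ne\fp$ and that $b\in\mu\lambda'(t)\cdot\bT(\hat R_\fp)$.

The cocharacters $\mu\lambda'$ and $\mu\lambda$ of $\bT$ over $\hat R_\fp$ have the same reduction, so they coincide by (B). Since $t/\pi$ is a unit of $\hat R_\fp$, we conclude that
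\[
b\cdot\bT(\hat R_\fp)=\mu\lambda(t)\cdot\bT(\hat R_\fp)=\mu\lambda(\pi)\cdot\bT(\hat R_\fp)=\mu(\gamma)\cdot\bT(\hat R_\fp).\qedhere
\]
\end{proof}

\begin{cor}\label{PurityCor}
If $a\in\bT(K)$ lies in $\bT(R_\fp)\cdot\mu(\bG(K))$ for every height one prime $\fp$, then $a\in\bT(R)\cdot\mu(\bG(K))$.
\end{cor}

\begin{proof}
Let $\fp_1,\dots,\fp_m$ be the height one primes at which $a$ is not integral. Choose $\gamma_i\in\bG(K)$ with $a\in\mu(\gamma_i)\cdot\bT(R_{\fp_i})$, and let $b_i\in\mu(\bG(K))$ be given by Theorem \ref{OnePole} for $\fp_i$ and $\gamma_i$. By (A) the element $a\,(b_1\cdots b_m)^{-1}$ is integral at every height one prime, and therefore lies in $\bT(R)$.
\end{proof}

\section{Proof of Theorem \ref{Sequence}}\label{End}

\begin{proof}[Proof of Theorem \ref{Sequence}]
By (A) the map $\sum r_\fp$ takes values in the direct sum, and it is clearly trivial on the image of $\bT(R)$. The sequence \eqref{Seq} is exact on the left by Section \ref{Inj}, and in the middle by Corollary \ref{PurityCor}.

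It remains to see that $\sum r_\fp$ is onto. Fix $\fp$ and $a\in\bT(K)$. Apply Theorem \ref{OnePole} to the identity morphism $\bT\to\bT$ and to $\gamma=a$. In view of (A) we obtain $b\in a\cdot\bT(R_\fp)$ which is integral at all $\fq\ne\fp$. Then $r_\fp(b)=r_\fp(a)$, and $r_\fq(b)=1$ for $\fq\ne\fp$. So the image of $\sum r_\fp$ contains each summand.
\end{proof}

\end{document}
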